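\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.82]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result}{Main result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hth}{h_{\rm thres}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1:}} }

\begin{document}
\title{The sharp parameter range for rate-independent dynamics\\ in nonlocal Fokker-Planck equations with dynamical control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

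\begin{abstract}
A Fokker-Planck equation with double-well potential and prescribed first moment is a model for many-particle storage systems. It contains a relaxation time $\tau$ and a noise strength $\nu$. Herrmann, Niethammer, and Vel\'azquez derived a rate-independent limit for $\tau\approx\exp(-h/\nu^2)$ with $h$ in a certain bounded interval. We prove that the limit is rate-independent in the whole range $\tau\ln(1/\nu)\to0$, which includes all algebraic scalings and the quasi-stationary regime, and that this range cannot be enlarged. The main task is to exclude avalanches when a peak sits at an end point of the spinodal interval. To this end we show that the noise makes the distribution function locally log-concave, and we prove a Liouville theorem for the dynamics on the fast time scale.
\end{abstract}

\noindent{\small\emph{Keywords:} nonlocal Fokker-Planck equations, rate-independent hysteresis, log-concavity, ancient solutions\\
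\emph{MSC (2020):} 35B40, 35Q84, 82C26, 82C31}

{\small\tableofcontents}

\section{Introduction}

Once a system with small parameters has been reduced to a low-dimensional model, one would like to know for exactly which parameters the reduction is valid. We determine this range for the equation
\begin{equation}\tag{FP$_1$}\label{FP1}
\tau\partial_t\varrho=\partial_x\Big(\nu^2\partial_x\varrho+\big(H'(x)-\si(t)\big)\varrho\Big),\qquad x\in\R,
\end{equation}
in which $H$ is a double-well potential and the multiplier $\si$ enforces the constraint $\int x\varrho\dd x=\ell(t)$ for a given control $\ell$. For initial data with mean $\ell(0)$ the constraint amounts to
\begin{equation}\tag{FP$_2$}\label{FP2}
\si(t)=\int_\R H'(x)\varrho(t,x)\dd x+\tau\dot\ell(t).
\end{equation}
The model goes back to \cite{DGH11}, where it describes the hysteresis of lithium-ion batteries. Its gradient structure and its long-time behavior for fixed parameters are analyzed in \cite{ENS17}. Related systems with quenched disorder in place of noise are treated in \cite{MT12,HN22}.

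\paragraph{Many-particle interpretation}
The density $\varrho$ describes an ensemble of noisy particles in the tilted potential $H_\si(x)=H(x)-\si x$. A particle relaxes within a well in a time of order $\tau$, and it crosses a barrier of height $h$ in a time of order $\tau e^{h/\nu^2}$. A third time scale is important here. In the spinodal interval $\{H''<0\}$, a peak of width $\nu$ needs a time of order $\tau\ln(1/\nu)$ to fall apart.

\paragraph{Parameter regimes}
The possible scalings were classified by formal asymptotics in \cite{HNV12}, see Table~\ref{tab}. The only rigorous derivation of a limit model that we know of is due to Herrmann, Niethammer, and Vel\'azquez \cite{HNV14}. It requires $\nu^2\ln(1/\tau)\to h_\#$ with $0<h_\#<\hth$, where $\hth$ is the barrier of $H$. That paper states the expectation that the same model also governs the borderline regime $\tau=\nu^p$ and the quasi-stationary regime $h_\#\ge\hth$. For $0<p<2/3$, even the formal analysis is listed as an open problem in \cite{HNV12}.

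\begin{table}[ht]
\centering
\begin{tabular}{lll}
\emph{scaling}&\emph{earlier work}&\emph{this paper}\\\hline
$\tau\ln(1/\nu)\ge a>0$&formal \cite{HNV12}&the limit model fails\\
$\nu^{2/3}\lesssim\tau\ll1/\ln(1/\nu)$&open&convergence\\
$\tau\ll\nu^{2/3}$ and $h_\#=0$&formal \cite{HNV12}&convergence\\
$0<h_\#<\hth$&proved in \cite{HNV14}&new proof\\
$\hth\le h_\#\le\infty$&formal \cite{HNV12}&convergence
\end{tabular}
\caption{Scaling regimes for $\tau,\nu\to0$, where $h_\#=\lim\nu^2\ln(1/\tau)$.}\label{tab}
\end{table}

\paragraph{Limit dynamics}
In the limit model of \cite{HNV14} the mass is carried by at most two stable peaks. They exchange mass only while $\si$ equals one of two critical values, which are determined by $h_\#$. Our results, Theorems \ref{T:main}, \ref{T:general}, and \ref{T:sharp}, can be summarized in this way.

\begin{result}
Let $\tau\ln(1/\nu)\to0$ and $\nu^2\ln(1/\tau)\to h_\#\in[0,\infty]$, and assume in the case $h_\#=0$ that the two extrema of $H'$ are nondegenerate. Then the solutions converge, uniformly in time, to a solution of the rate-independent model, provided that the initial data approach an admissible state with no peak at an extremum of $H'$. If the control starts in the single-phase range and is driven into the spinodal interval, then the initial data may be arbitrary, and convergence for $t>0$ holds if and only if $\tau\ln(1/\nu)\to0$.
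\end{result}

The restriction on the initial peaks is void for $h_\#>0$ and cannot be dropped for $h_\#=0$, see Remark~\ref{R:fold}. For $h_\#>0$ we also obtain convergence along subsequences for arbitrary data, so both convergence theorems of \cite{HNV14} are special cases. We prove no rates of convergence, and we do not identify the limit for $\tau\ln(1/\nu)\ge a$ beyond a short time after the peak has become unstable.

In \S\ref{S:prelim} we fix the setting and explain the strategy. The estimates and the Liouville theorems are the subject of \S\ref{S:aux}, and the main theorems are stated and proved in \S\ref{S:limit}.

\section{Preliminaries}\label{S:prelim}

\subsection{Assumptions on the potential, the parameters, and the data}

We use the class of potentials and most of the notation of \cite{HNV14}.

\begin{assumption}[properties of $H$]\label{A:H}
The function $H\in C^3(\R)$ has a local maximum at $0$ and exactly two global minimizers. There are points $x^*<0<x_*$ such that $H''<0$ on $(x^*,x_*)$ and $H''>0$ outside $[x^*,x_*]$. As $x\to\pm\infty$, we have $H''(x)\to c_\pm>0$ and $H'''(x)\to0$.
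\end{assumption}

We call $x^*$ and $x_*$ the \emph{folds} and set $\si^*=H'(x^*)>0$ and $\si_*=H'(x_*)<0$. The branches $X_-\le X_0\le X_+$ of the inverse of $H'$ are defined on $(-\infty,\si^*]$, $[\si_*,\si^*]$, and $[\si_*,\infty)$, respectively. The outer ones increase and $X_0$ decreases. We further write
\[
x_{**}=X_-(\si_*),\qquad x^{**}=X_+(\si^*),\qquad x_+=X_+(0),\qquad h_\pm(\si)=H_\si(X_0(\si))-H_\si(X_\pm(\si)).
\]
The barrier $h_-$ is strictly decreasing with $h_-(\si^*)=0$, the barrier $h_+$ is strictly increasing with $h_+(\si_*)=0$, and $h_\pm(0)=\hth$. Notice that $H'\le\si^*$ on $(-\infty,x^{**}]$, with equality only at $x^*$ and $x^{**}$.

We consider sequences $\tau=\tau_n\to0$ and $\nu=\nu_n\to0$ in $(0,1)$, and we omit the index on these two letters.

\begin{assumption}[range of parameters]\label{A:par}
We have $\tau\ln(1/\nu)\to0$ and $\nu^2\ln(1/\tau)\to h_\#\in[0,\infty]$. If $h_\#=0$, then $H'''(x^*)<0<H'''(x_*)$.
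\end{assumption}

The existence of $h_\#$ can always be achieved by passing to a subsequence. The critical values $\si_\#\le0\le\si^\#$ are defined by
\[
h_-(\si^\#)=h_+(\si_\#)=\min\{h_\#,\hth\}.
\]
They equal $\si_*$ and $\si^*$ if $h_\#=0$, and both vanish if $h_\#\ge\hth$.

\begin{assumption}[control and initial data]\label{A:data}
The control $\ell\in C^1([0,T])$ does not depend on $n$. The initial data $\varrho_n(0)$ are probability measures with mean $\ell(0)$ and uniformly bounded second moments.
\end{assumption}

These assumptions hold throughout, except that Assumption~\ref{A:par} is not needed for Lemmas \ref{L:basic} and \ref{L:path} and is dropped in Theorem~\ref{T:sharp}. They are invariant under the reflection $x\mapsto-x$, so every statement below has a \emph{mirror version}. The letters $c$ and $C$ stand for positive constants that do not depend on $n$.

\subsection{Existence and properties of solutions}

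The following facts are taken from \cite[Appendix A]{HNV14}, where no relation between $\tau$ and $\nu$ is imposed.

\begin{lemma}[existence and uniform bounds]\label{L:basic}
Problem \eqref{FP1}+\eqref{FP2} has a unique solution $\varrho_n$ with continuous multiplier $\si_n$. Each $\varrho_n(t)$ is a probability measure with mean $\ell(t)$, and
\[
\sup_{0\le t\le T}\Big(|\si_n(t)|+\int x^2\varrho_n(t)\Big)+\sup_{\nu^2\tau\le t\le T}\nu^2\|\varrho_n(t)\|_\infty+\frac1\tau\int_{\nu^2\tau}^T\calD_n\dd t\le C,
\]
where $\calD_n=\int\big(\nu^2\partial_x\varrho_n+(H'-\si_n)\varrho_n\big)^2/\varrho_n\dd x$ is the dissipation.
\end{lemma}

Regarding $\si_n$ as given, $\varrho_n(t)$ is the law of the solution $Z(t)$ to
\begin{equation}\label{E:SDE}
\mathrm{d}Z=\tau^{-1}\big(\si_n(t)-H'(Z)\big)\dd t+\mathrm{d}B,\qquad B=\nu\sqrt{2/\tau}\,W,
\end{equation}
where $W$ is a Brownian motion independent of $Z(0)$. We call $\si_n-H'$ the \emph{drift}. The noise is additive, so \eqref{E:SDE} can be solved for each realization of $B$ and all starting points at once. We call the solutions \emph{paths}; the flow maps are increasing homeomorphisms of $\R$. It\^o's formula gives
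\begin{equation}\label{E:mom}
\tau\frac{\mathrm d}{\mathrm dt}\int\psi\,\varrho_n=\int\big(\nu^2\psi''+(\si_n-H')\psi'\big)\varrho_n
\end{equation}
whenever $\psi\in C^1$ has a piecewise continuous second derivative and $|\psi'|+|\psi''|\le C(1+|x|)$.

We write $\varrho(A)$ or $\varrho_n(t;A)$ for the mass of a set $A$. Convergence of measures refers to the Wasserstein distance $W_1$. Under a bound on the second moments it is equivalent to weak convergence, and every sequence has a convergent subsequence. The \emph{phase fraction} is $m[\varrho]=\int\chi\varrho$, where $\chi$ is continuous, equals $0$ on $(-\infty,x^*]$ and $1$ on $[x_*,\infty)$, and is affine in between. We set $m_n(t)=m[\varrho_n(t)]$. Both $m[\varrho]$ and $\int H'\varrho$ are Lipschitz continuous with respect to $W_1$.

\subsection{Rate-independent model for the limit dynamics}

Let $\calS$ be the set of all \emph{two-peak states}
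\[
(1-m)\,\delta_{X_-(\si)}+m\,\delta_{X_+(\si)},\qquad m\in[0,1],\quad\si\in\R,
\]
where $m=0$ if $\si<\si_*$ and $m=1$ if $\si>\si^*$. Since $X_\pm$ increase, such a state is determined by its mean and its phase fraction $m$. It is a \emph{fold state} if it has an atom at $x^*$ or $x_*$. It is \emph{admissible} if $m=0$ in the case $\si<\si_\#$ and $m=1$ in the case $\si>\si^\#$. For $h_\#>0$ no fold state is admissible.

\begin{definition}[solutions to the limit model]
A solution to the limit model is a continuous curve $\varrho_\infty:[0,T]\to\calS$ of admissible states with mean $\ell(t)$ and parameters $\si_\infty(t)$, $m_\infty(t)$, such that $m_\infty$ is Lipschitz continuous and satisfies almost everywhere
\[
\dot m_\infty>0\ \Longrightarrow\ \si_\infty=\si^\#,\qquad\qquad\dot m_\infty<0\ \Longrightarrow\ \si_\infty=\si_\#.
\]
\end{definition}

With $\mu=2m_\infty-1$ this is the model of \cite{HNV14}. For $k\in[\si_*,\si^*]$ let $P_k(\ell)$ be the projection of $(\ell-X_-(k))/(X_+(k)-X_-(k))$ onto $[0,1]$. This function is continuous in $(k,\ell)$ and Lipschitz continuous in $\ell$. Each state in $\calS$ with mean $\ell$ satisfies
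\begin{equation}\label{E:order}
\si\ge k\ \Longrightarrow\ m\le P_k(\ell),\qquad\qquad\si\le k\ \Longrightarrow\ m\ge P_k(\ell).
\end{equation}
The limit model is therefore equivalent to the following rule:
\begin{equation}\label{E:play}
\begin{gathered}
P_{\si^\#}(\ell)\le m_\infty\le P_{\si_\#}(\ell),\\
m_\infty\text{ is nonincreasing while }m_\infty>P_{\si^\#}(\ell)\text{ and nondecreasing while }m_\infty<P_{\si_\#}(\ell).
\end{gathered}
\end{equation}
This is a generalized play operator. It has exactly one Lipschitz solution for each initial value between the two bounds \cite[Chapter III]{Vis94}, so each admissible state with mean $\ell(0)$ gives rise to a unique $\varrho_\infty$. For $h_\#\ge\hth$ the rule reduces to $m_\infty=P_0(\ell)$.

\subsection{Overview on the proof strategy}

The discussion in this subsection is informal and is not used later. If $h_\#=0$, a peak rests at the fold $x^*$ during the entire phase transition. On the time scale $\tau$ and without noise, particles at $x^*+y$ obey $\dot y\approx c\,(y^2-\langle y^2\rangle)$, where the brackets denote the ensemble average. A point mass is unstable for this equation: if it is split into two clusters, the right one being lighter, then the clusters separate, however close they were. Such an avalanche moves a mass of order one and lowers the energy. It cannot be excluded by dissipation estimates, so we need information on the shape of the peak.

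\smallskip\noindent{\bf Shape of the peak.} The drift is convex near $x^*$. A path that starts from a fixed point is hence a convex function of the noise, and its distribution function is log-concave. Because $\tau\ln(1/\nu)\to0$, the peak forgets its initial shape before it reaches the fold, and so it has the same property (Lemma~\ref{L:fold}).

\smallskip\noindent{\bf Liouville theorems.} Rescaling time by $\tau$ produces ancient solutions of the noise-free system. We show that these are stationary two-peak states (Lemma~\ref{L:Liou} and Proposition~\ref{P:Liou}). This keeps $\varrho_n(t)$ close to $\calS$ at all times and replaces the dynamical stability estimates of \cite{HNV14}.

\smallskip\noindent{\bf Flow rule.} Close to $\calS$, a single moment inequality (Lemma~\ref{L:Kramers}) yields the rule \eqref{E:play} for every value of $h_\#$.

\section{Auxiliary results}\label{S:aux}

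\subsection{Pathwise estimates}

\begin{lemma}[no motion against the drift]\label{L:path}
Suppose that the drift is at least $v>0$ on $[y_1,y_2]$ during a time interval $I$. There exist constants $c,C,S_0$, depending only on $v$ and $y_2-y_1$, and an event, depending only on the noise and with probability at least $1-C(1+|I|/\tau)e^{-c/\nu^2}$, on which all paths have the following properties during $I$.
\begin{enumerate}
\item[(i)] A path that is in $[y_2,\infty)$ at some time stays in $(y_1,\infty)$ afterwards.
\item[(ii)] No path stays in $[y_1,y_2]$ for a time $S_0\tau$ or longer.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\kappa=\frac12\min\{v,y_2-y_1\}$ and cover $I$ by consecutive intervals of length $\tau$. We take the event that the oscillation of $B$ on each of them is at most $\kappa/2$; the reflection principle gives the bound on its probability. On this event $|B(t)-B(t')|\le\kappa(1+|t-t'|/\tau)$. If a path lies in $[y_1,y_2]$ during a time interval of length $\tau u$, its increment is therefore at least $vu/2-\kappa$. Both claims follow.
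\end{proof}

\begin{lemma}[evacuation of the spinodal interval]\label{L:evac}
For each compact interval $K\subset(\si_*,\si^*)$ there are an open interval $J\supset[x^*,x_*]$ and a constant $A$ with the following property. If $\si_n\in K$ on $[t_n',t_n]$, then $\varrho_n(t_n;J)\to0$, provided that
\begin{enumerate}
\item[(a)] $t_n-t_n'\ge A\tau\ln(1/\nu)$ for all large $n$, or
\item[(b)] $\varrho_n(t_n')$ converges to a state in $\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r>0$ such that, for all $\si\in K$, the drift is at most $-c$ on $[x^*-2r,x^*+2r]$ and at least $c$ on $[x_*-2r,x_*+2r]$. Set $J=(x^*-r,x_*+r)$.

Consider a time window of length at most $A\tau\ln(1/\nu)$ that ends at $t_n$. By Lemma~\ref{L:path} and its mirror version, the following holds with probability $1-o(1)$. A path that ends in $J$ has been in $(x^*-2r,x_*+2r)$ during the whole window. If it is in $(-\infty,x^*+r]$ at some time, then it is trapped in $[x^*-2r,x^*+2r]$ from then on, so this cannot happen before $t_n-S_0\tau$. The same applies at $x_*$. Hence the path lies in $[x^*+r,x_*-r]$ until $t_n-S_0\tau$.

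For (a) we use the window of length $S\tau$ with $S=\frac12A\ln(1/\nu)$. Since $H''\le-c$ on $[x^*+r,x_*-r]$, two such paths with the same noise separate at rate $c/\tau$. Their starting points thus form a set of diameter at most $Ce^{-cS}$. The starting point of $Z$ is independent of the later noise and has density at most $C\nu^{-2}$. This gives $\varrho_n(t_n;J)\le C\nu^{-2}e^{-cS}+o(1)$, which tends to zero if $A$ is large.

For (b) we may assume $t_n-t_n'<A\tau\ln(1/\nu)$ and use the window $[t_n',t_n]$. The limit of $\varrho_n(t_n')$ has no mass in $[x^*-2r,x_*+2r]$, and the claim follows.
\end{proof}

\subsection{Monotonicity relations}

The weight in the next proof is a variant of those in \cite[\S3.3]{HNV14} and \cite{ET16}. It turns Kramers' formula into a differential inequality.

\begin{lemma}[mass transfer between the phases]\label{L:Kramers}
Let $k\in(\si_*,\si^\#)$, $z=X_0(k)$, and $\eps>0$. There exist numbers $\Lambda_n\ge0$ and $e_n\to0$ such that $\si_n\le k$ on $[t',t]$ implies
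\[
\varrho_n\big(t;[z+\eps,\infty)\big)\le e^{-\Lambda_n(t-t')}\varrho_n\big(t';(z-\eps,\infty)\big)+e_n.
\]
If $k<\si_\#$, then $\Lambda_n\to\infty$.
\end{lemma}

\begin{proof}
We may take $\eps$ so small that $H_k$ exceeds both values $H_k(X_\pm(k))$ on $[z-\eps,z+\eps]$. Set $y=z-\eps$, $\gamma=\exp(-H_k/\nu^2)$, $\Gamma_-=\int_{-\infty}^y\gamma$, $\Gamma_+=\int_y^\infty\gamma$, and
\[
G(x)=\begin{cases}\Gamma_-^{-1}\int_{-\infty}^x\gamma&\text{for }x\le y,\\[1mm]\Gamma_+^{-1}\int_x^\infty\gamma&\text{for }x\ge y,\end{cases}
\qquad N=\int_y^{z+\eps}\frac G\gamma,\qquad\psi(x)=\frac1N\int_y^x\frac G\gamma.
\]
Then $\psi$ is increasing and of class $C^1$, and
\[
\nu^2\psi''+(k-H')\psi'=\nu^2\gamma^{-1}(\gamma\psi')'=\lambda_-\mathbf 1_{x<y}-\lambda_+\mathbf 1_{x>y},\qquad\lambda_\pm=\frac{\nu^2}{N\Gamma_\pm}.
\]
By Laplace's method, $G\to1$ uniformly on $[y,z+\eps]$, $\nu^2\ln N\to H_k(z)$, and $\nu^2\ln\lambda_\pm\to-h_\pm(k)$.

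On $[X_-(k),y]$ we have $G/\gamma\le1/\gamma(y)$. On $(-\infty,X_-(k)]$ the quotient $G/\gamma$ is nondecreasing because $H_k$ is convex there. Likewise $G/\gamma\le1/\gamma(z+\eps)$ on $[z+\eps,\infty)$. So $\psi'\to0$ uniformly outside $[y,z+\eps]$, and $\Psi=\int\psi\varrho_n$ satisfies, uniformly in time,
\[
\varrho_n([z+\eps,\infty))-o(1)\le\Psi\le\varrho_n((y,\infty))+o(1).
\]
As long as $\si_n\le k$, we get from \eqref{E:mom} that $\tau\dot\Psi\le\lambda_--\lambda_+\varrho_n((y,\infty))$.

If $k<0$, then $\lambda_-/\lambda_+\to0$ and hence $\tau\dot\Psi\le-\lambda_+(\Psi-o(1))$. The claim follows with $\Lambda_n=\lambda_+/\tau$. For $k<\si_\#$ we have $h_+(k)<h_\#$, so $\Lambda_n\to\infty$. If $0\le k<\si^\#$, then $h_-(k)>h_\#$. In this case $\dot\Psi\le\lambda_-/\tau\to0$, and we take $\Lambda_n=0$.
\end{proof}

\subsection{Dynamics on the fast time scale}

The quantile function of a measure with distribution function $R$ is $x(p)=\min\{x:R(x)\ge p\}$ for $0<p<1$. Its values lie in the support. In these terms the noise-free equation with frozen control reads
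\begin{equation}\label{E:fast}
\partial_sx(s,p)=\hat\si(s)-H'(x(s,p)),\qquad\hat\si(s)=\int_0^1H'(x(s,p))\dd p.
\end{equation}
The forward dynamics of this system is studied in \cite{BS15,PP23}. Its right hand side is Lipschitz continuous in $L^1(0,1)$, so a solution is determined by its value at any one time. All states in $\calS$ are stationary. In the next lemma we extend $\ell$ slightly beyond $T$ if necessary.

\begin{lemma}[limits on the fast time scale]\label{L:fast}
Let $t_n\to t$, and let $I\ni0$ be an interval such that $t_n+\tau s\ge0$ for each $s\in I$ and all large $n$. Along a subsequence, $\varrho_n(t_n+\tau s)\to\hat\varrho(s)$ locally uniformly in $s\in I$. The measures $\hat\varrho(s)$ have mean $\ell(t)$ and bounded second moments, and their quantile functions solve \eqref{E:fast} for every $p$.
\end{lemma}

\begin{proof}
By \eqref{E:SDE} and Lemma~\ref{L:basic},
\[
\mathbb E\,|Z(t_n+\tau s)-Z(t_n+\tau s')|\le C|s-s'|+C\nu|s-s'|^{1/2}.
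\]
The Arzel\`a-Ascoli theorem provides $\hat\varrho$, and \eqref{FP2} shows that $\si_n(t_n+\tau s)\to\hat\si(s)=\int H'\hat\varrho(s)$ locally uniformly. By Gronwall's lemma, $\hat\varrho$ is transported by the flow of $\dot x=\hat\si(s)-H'(x)$. This flow consists of increasing homeomorphisms and therefore maps quantiles to quantiles.
\end{proof}

An \emph{ancient solution} is a solution of \eqref{E:fast} for $s\le0$ that consists of the quantile functions of measures $\hat\varrho(s)$ with bounded second moments. By Chebyshev's inequality, each \emph{trajectory} $s\mapsto x(s,p)$ is bounded. This implies:
\begin{equation}\label{E:coincide}
\text{two trajectories coincide if they lie, for all }s\le s_0,\text{ in one interval on which }H''\ge c.
\end{equation}
Indeed, their distance would otherwise grow exponentially as $s\to-\infty$.

\begin{lemma}[Liouville theorem away from the folds]\label{L:Liou}
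Let $J\supset[x^*,x_*]$ be an open interval. An ancient solution with no mass in $J$ for all $s\le s_0$ is a stationary state in $\calS$.
\end{lemma}

\begin{proof}
By \eqref{E:coincide} there is at most one trajectory on each side of $J$. If there is only one in total, it is constant. Otherwise, let $u<z$ be the trajectories and let $M$ and $1-M$ be their masses. The bounded function $v=H'(z)-H'(u)$ satisfies
\[
\dot v=-\big(MH''(z)+(1-M)H''(u)\big)v.
\]
The factor in brackets is at least $c$ for $s\le s_0$, so $v=0$.
\end{proof}

We turn to the fold and assume $H'''(x^*)<0$. Fix $r>0$ such that $x^*+2r<x_*$ and $H'''<0$ on $[x^*-2r,x^*+2r]$. Given $M_*\in(0,1)$, fix $k\in(0,\si^*)$ so close to $\si^*$ that
\begin{equation}\label{E:k}
x^*-r<X_-(k)<X_0(k)<x^*+r,\qquad M_*\big(X_0(\si)-x^*\big)>x^{**}-X_+(\si)\quad\text{for }k\le\si<\si^*.
\end{equation}
This is possible since $X_0$ has infinite slope at $\si^*$ while $X_+$ is smooth there. For all $\si\ge k$ we then have
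\begin{equation}\label{E:drift}
\si-H'(x)\ge c\qquad\text{if }x\le x^*-r\quad\text{or}\quad x^*+r\le x\le x_+.
\end{equation}
We need three properties of a probability measure $\hat\varrho$ with mean $\ell$:
\begin{enumerate}
\item[(P1)] its distribution function is log-concave on $(-\infty,x^*+r)$;
\item[(P2)] $\hat\varrho((x^{**},\infty))=0$;
\item[(P3)] $\hat\varrho([x_*,\infty))\ge P_{\si^*}(\ell)$.
\end{enumerate}
Property (P1) implies that $x(p)$ is a convex function of $\ln p$ where $x(p)<x^*+r$. In fact, for any two such values $p,q$ and $0<\lambda<1$ we have $R\big(\lambda x(p)+(1-\lambda)x(q)\big)\ge p^\lambda q^{1-\lambda}$.

The proof of the next result follows a ratio of differences of three trajectories. Such ratios are used for cubic nonlinearities in \cite{PP23}.

\begin{proposition}[Liouville theorem near a fold]\label{P:Liou}
Suppose that an ancient solution satisfies (P1)--(P3) as well as $\hat\si(s)\ge k$ and $m[\hat\varrho(s)]\le1-M_*$ for all $s\le0$. Then it is a stationary state in $\calS$.
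\end{proposition}

\begin{proof}
\step{Splitting of the mass}
Property (P2) gives $\hat\si\le\si^*$. Since trajectories are bounded, \eqref{E:drift} shows that $x(s,p)>x^*-r$. It also shows that a trajectory which is at most $x_+$ at some time lies in $(x^*-r,x^*+r)$ at all sufficiently early times. By monotonicity in $p$ there is a number $M$ such that this happens for $p<M$, whereas $x(s,p)>x_+$ for all $s$ if $p>M$.

By \eqref{E:coincide}, the trajectories with $p>M$ coincide, and we denote them by $z(s)$. If $M=1$, all terms that involve $z$ are absent. The bound on the phase fraction gives $M\ge M_*$. Letting $s\to-\infty$ in (P3) we find $1-M\ge P_{\si^*}(\ell)$, that is
\begin{equation}\label{E:mean}
\ell\le Mx^*+(1-M)x^{**}.
\end{equation}

\step{The limit $s\to-\infty$}
The function $\xi(s)=\int_0^1(\hat\si-H'(x))^2\dd p$ is Lipschitz continuous. It is integrable because $\frac{\mathrm d}{\mathrm ds}\int_0^1H(x)\dd p=-\xi$. Hence $\xi(s)\to0$ as $s\to-\infty$. By Helly's theorem, each sequence $s_j\to-\infty$ has a subsequence along which $\hat\si\to\bar\si\in[k,\si^*]$ and $x\to\bar x$ pointwise, and then $H'(\bar x)=\bar\si$ almost everywhere.

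On $(M,1)$ we get $\bar x=X_+(\bar\si)$. On $(0,M)$ the function $\bar x$ is convex in $\ln p$ and thus continuous, so it is identically $X_-(\bar\si)$ or identically $X_0(\bar\si)$. For $\bar\si<\si^*$ the second option is impossible, since \eqref{E:k} would give
\[
\ell=MX_0(\bar\si)+(1-M)X_+(\bar\si)>Mx^*+(1-M)x^{**},
\]
contradicting \eqref{E:mean}. For $\bar\si=\si^*$ the two options agree. Therefore $\ell=MX_-(\bar\si)+(1-M)X_+(\bar\si)$. This equation determines $\bar\si$, and so $x(s,p)\to X_-(\bar\si)$ as $s\to-\infty$ for every $p<M$.

If $\bar\si<\si^*$, these trajectories coincide by \eqref{E:coincide}, and Lemma~\ref{L:Liou} finishes the proof. From now on let $\bar\si=\si^*$. With $y=x-x^*$ and $w=x^{**}-z\ge0$, conservation of the mean reads
\begin{equation}\label{E:mean2}
\int_0^My(s,p)\dd p=(1-M)\,w(s).
\end{equation}

\step{The width of the peak is integrable}
Fix $p_1<p_2<p_3<M$, write $y_i=y(\cdot,p_i)$, and set $g=y_2-y_1\ge0$. The constants may now depend on the $p_i$. We consider times $s\le s_0$, where $s_0$ is so early that $|y_i|<r$, and claim that
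\begin{equation}\label{E:g}
\int_{-\infty}^{s_0}g\dd s<\infty.
\end{equation}
If $g$ vanishes at one time, it vanishes identically. Otherwise, convexity in $\ln p$ gives $y_3-y_2\ge cg>0$. The mean value theorem for divided differences provides a point $\zeta(s)\in(x^*-r,x^*+r)$ with
\[
\frac{\mathrm d}{\mathrm ds}\ln\frac{y_3-y_2}{y_2-y_1}=-\tfrac12H'''(\zeta)\,(y_3-y_1)\ge cg.
\]
The logarithm is bounded from below, so integrating over $[s,s_0]$ proves \eqref{E:g}.

\step{No trajectory lies to the right of the fold}
From $\hat\si\le\si^*$ and $H''(x^*)=0$ we get $\dot y_1\le Cy_1^2$. Suppose that $y_1$ is positive at some time. Then it is positive at all earlier times, and after decreasing $s_0$ we have $\frac{\mathrm d}{\mathrm ds}\ln y_1\le Cy_1$ for $s\le s_0$. Since $y_1\to0$ as $s\to-\infty$, this implies
\begin{equation}\label{E:y}
\int_{-\infty}^{s_0}y_1\dd s=\infty.
\end{equation}
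On the other hand, we have $y(s,p)\ge y_1$ for $p\ge p_1$, and convexity gives $y(s,p)\ge y_1-Cg\ln(p_1/p)$ for $p<p_1$. Inserting this into \eqref{E:mean2} yields
\[
My_1\le Cg+(1-M)w.
\]
If $M<1$, we also have
\[
\frac{\mathrm d}{\mathrm ds}(z-y_1)=H'(x^*+y_1)-H'(z)\ge cw-Cy_1^2,
\]
and $z-y_1$ is bounded. Together with \eqref{E:g}, these estimates show that
\[
\int_s^{s_0}y_1\le C+C\int_s^{s_0}y_1^2\qquad\text{for all }s\le s_0.
\]
As $y_1\to0$, the integral of $y_1$ is finite, which contradicts \eqref{E:y}.

Since $p_1<M$ was arbitrary, we have $y\le0$ on $(0,M)$. The right hand side of \eqref{E:mean2} is nonnegative, so $y=0$ and $(1-M)w=0$. Thus $\hat\varrho(s)=M\delta_{x^*}+(1-M)\delta_{x^{**}}$ for all $s$.
\end{proof}

\subsection{Shape of the solution near a fold}

We now verify (P1)--(P3) for solutions that approach the fold after a stay in the stable region. The numbers $r$ and $k$ are those from \eqref{E:k}. We use Pr\'ekopa's theorem \cite{Pre73}, by which marginals of log-concave functions are log-concave. Its consequence for convex functions of Gaussian vectors is well known, see for instance \cite{PV18}.

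\begin{lemma}[properties of limit states]\label{L:fold}
Let $h_\#=0$, $0<T_0<T_1<T_2\le b_n\le T$, and $k<k_2<\si^*$. Suppose that $\varrho_n(T_0)$ converges to a state in $\calS$, and that
\[
\si_n\le k_2\quad\text{on }[T_0,T_1],\qquad\qquad\si_n\ge k\ \text{ and }\ \ell\le x^{**}-c\quad\text{on }[T_0,b_n].
\]
If $t_n\in[T_2,b_n]$, $t_n\to t$, and $\varrho_n(t_n)\to\hat\varrho$, then $\hat\varrho$ satisfies (P1)--(P3).
\end{lemma}

\begin{proof}
Since $h_\#=0$, we have $\tau^{-1}e^{-c/\nu^2}\to0$ for each $c>0$. Hence Lemma~\ref{L:path} can be used on time intervals of length $T$.

\step{A comparison process}
Let $F$ be the $C^1$-function that equals $H'$ on $[x^*-2r,x^*+2r]$ and is affine on either side. It is concave and Lipschitz continuous. We refer to \eqref{E:SDE} with $F$ in place of $H'$, but with the same $\si_n$ and $B$, as the \emph{modified equation}. Let $\tilde Z$ be its solution with $\tilde Z(T_0)=X_-(k)$.

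The Euler scheme for $\tilde Z$ with step size $\Delta$ applies in each step the map $x\mapsto x-\Delta\tau^{-1}F(x)$ and adds a constant and a Gaussian increment. For small $\Delta$ this map is increasing and convex. The end point $Y$ of the scheme is therefore a convex function of the vector $\omega$ of increments, and the set $\{(\omega,x):Y(\omega)\le x\}$ is convex. By Pr\'ekopa's theorem, $x\mapsto\Prob(Y\le x)$ is log-concave. Log-concavity of distribution functions is stable under weak convergence. Letting $\Delta\to0$ we conclude that $x\mapsto\Prob(\tilde Z(t_n)\le x)$ is log-concave.

\step{Proof of (P1)}
Choose $X_-(k_2)<y_1<y_2<x^*$ and consider the events
\[
E=\{x^*-r<Z(T_0)<y_1\},\qquad E'=\{Z(T_0)>x_*\}.
\]
The limit of $\varrho_n(T_0)$ has its multiplier in $[k,k_2]$, so $\Prob(E\cup E')\to1$. We apply Lemma~\ref{L:path} to $[x^*-2r,x^*-r]$ and $[x^*+r,x^*+2r]$ during $[T_0,b_n]$, and its mirror version to $[y_1,y_2]$ during $[T_0,T_1]$. The conclusions hold for both equations, on an event $G$ with $\Prob(G)\to1$.

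On $E'\cap G$ we have $Z(t_n)>x^*+r$. On $E\cap G$, both $Z$ and $\tilde Z$ stay in $(x^*-2r,y_2)$ until $T_1$. In this interval $F=H'$ and $H''\ge c$, so
\[
|Z(T_1)-\tilde Z(T_1)|\le\delta_n:=Ce^{-c/\tau}.
\]
Let $\Phi$ be the flow map of the modified equation from $T_1$ to $t_n$. On $E\cap G$ the path $Z$ solves the modified equation until it reaches $x^*+2r$. If it does reach this point, then both $Z(t_n)$ and $\Phi(Z(T_1))$ exceed $x^*+r$. For $x\le x^*+r$ we thus have on $E\cap G$
\[
Z(t_n)\le x\iff Z(T_1)\le\Phi^{-1}(x),\qquad\qquad\tilde Z(t_n)\le x\iff\tilde Z(T_1)\le\Phi^{-1}(x).
\]
These two conditions can differ only if $|Z(T_1)-\Phi^{-1}(x)|\le\delta_n$. This has probability at most $C\nu^{-2}\delta_n$, because $Z(T_1)$ is independent of $\Phi$ and has density at most $C\nu^{-2}$. Since $E$ is independent of $\tilde Z$, we obtain
\[
\sup_{x\le x^*+r}\Big|\varrho_n\big(t_n;(-\infty,x]\big)-\Prob(E)\,\Prob\big(\tilde Z(t_n)\le x\big)\Big|\le o(1)+C\nu^{-2}e^{-c/\tau}.
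\]
The right hand side tends to zero because $\tau\ln(1/\nu)\to0$. The distribution function of $\hat\varrho$ is hence a limit of log-concave functions at all its continuity points in $(-\infty,x^*+r)$. By right continuity, (P1) follows.

\step{Proof of (P2)}
Set $f=(H'-\si^*)_+$ and $q(x)=\int_{x^{**}}^xf$. Both functions vanish for $x\le x^{**}$, and $q\le Cf^2$. (Weights of this type are familiar from \cite{NP91}.) By \eqref{FP2} we have $\si_n-\si^*\le\int f\varrho_n+C\tau$. Formula \eqref{E:mom} and the Cauchy-Schwarz inequality then give
\[
\tau\frac{\mathrm d}{\mathrm dt}\int q\varrho_n\le C(\nu^2+\tau)+\Big(\int f\varrho_n\Big)^2-\int f^2\varrho_n\le C(\nu^2+\tau)-\varrho_n\big((-\infty,x^{**}]\big)\int f^2\varrho_n.
\]
Moreover, $c\le x^{**}-\ell\le\int(x^{**}-x)_+\varrho_n\le C\varrho_n((-\infty,x^{**}])^{1/2}$ on $[T_0,b_n]$. Gronwall's lemma shows that $\int q\varrho_n\to0$ uniformly on $[T_1,b_n]$. So (P2) holds, even for limits along times in $[T_1,b_n]$.

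\step{Proof of (P3)}
Set $\theta_n=(\tau\ln(1/\nu))^{1/2}$, and let $t_n'$ be a maximizer of $\si_n$ on $[t_n-\theta_n,t_n]$. Along a subsequence, $\varrho_n(t_n')\to\varrho'$ and $\si_n(t_n')\to\si'=\int H'\varrho'$.

If $\si'<\si^*$, Lemma~\ref{L:evac}(a) shows that $\hat\varrho$ has no mass in $[x^*,x_*]$. With $m=\hat\varrho([x_*,\infty))$, property (P2) gives $\ell(t)\le(1-m)x^*+mx^{**}$, and this is (P3).

If $\si'\ge\si^*$, then (P2) for $\varrho'$ forces this measure to be concentrated on $\{x^*,x^{**}\}$. Its mean is $\ell(t)$, so it has mass $P_{\si^*}(\ell(t))$ at $x^{**}$. By \eqref{E:drift} and Lemma~\ref{L:path}(i) for the interval $[x_*,x_+]$, this mass is still to the right of $x_*$ at time $t_n$, up to an error $o(1)$. Again (P3) follows.
\end{proof}

\section{Justification of the limit dynamics}\label{S:limit}

\subsection{Identification of the flow rule}

We call a sequence of time intervals $I_n$ \emph{regular} if, for every choice of $t_n\in I_n$, all accumulation points of $\varrho_n(t_n)$ belong to $\calS$. Given a solution $\varrho_\infty$ to the limit model, we set
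\[
d_n(t)=W_1\big(\varrho_n(t),\varrho_\infty(t)\big).
\]
This function is continuous, and $|\si_n-\si_\infty|+|m_n-m_\infty|\le C(d_n+\tau)$.

\begin{proposition}[convergence on regular intervals]\label{P:flow}
If the intervals $I_n=[a_n,b_n]$ are regular and $d_n(a_n)\to0$, then $\sup_{I_n}d_n\to0$.
\end{proposition}

\begin{proof}
A state in $\calS$ is determined by its mean and its phase fraction. By compactness and symmetry it is thus enough to prove $m_n\le m_\infty+o(1)$ uniformly on $I_n$. We argue along subsequences without relabeling.

Suppose that $k\in(\si_*,\si^\#)$, $\eta>0$, and $m_n\ge P_k(\ell)+\eta/2$ on $[t_n',t_n]\subset I_n$. Regularity and \eqref{E:order} imply that $\si_n\le k$ on this interval for large $n$. By regularity, the mass in any compact subset of $(x^*,x_*)$ tends to zero. Lemma~\ref{L:Kramers} therefore gives
\begin{equation}\label{E:mono}
m_n(t_n)\le e^{-\Lambda_n(t_n-t_n')}m_n(t_n')+o(1).
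\end{equation}

\step{Step 1}
We show that $m_n\le P_{\si_\#}(\ell)+o(1)$ uniformly on $I_n$. For $\si_\#=\si_*$ this is true since every state in $\calS$ satisfies $m\le P_{\si_*}(\ell)$. Now let $\si_\#>\si_*$ and assume that the claim is false. Then there are $\eta>0$ and intervals $[t_n',t_n]\subset I_n$ on which $m_n-P_{\si_\#}(\ell)$ is at least $\eta$ and rises from $\eta$ to $2\eta$. Estimate \eqref{E:mono} applies with some $k<\si_\#$ close to $\si_\#$. Since $\Lambda_n\to\infty$ and $m_n(t_n)\ge2\eta$, it forces $t_n-t_n'\to0$. But then $m_n(t_n)-m_n(t_n')\to\eta$, which contradicts \eqref{E:mono}.

\step{Step 2}
Assume that $m_n-m_\infty$ is at least $\eta>0$ on $[t_n',t_n]\subset I_n$ and rises from $\eta$ to $2\eta$. By Step~1 we have $m_\infty<P_{\si_\#}(\ell)$ on this interval, so $m_\infty$ is nondecreasing there by \eqref{E:play}. We also have $m_n\ge P_{\si^\#}(\ell)+\eta$. Hence \eqref{E:mono} applies with some $k<\si^\#$ close to $\si^\#$ and gives $m_n(t_n)\le m_n(t_n')+o(1)$. This is a contradiction.
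\end{proof}

\subsection{Passage to the limit}

\begin{theorem}[convergence for well-prepared initial data]\label{T:main}
Let Assumptions \ref{A:H}--\ref{A:data} hold, and let $\varrho_\infty$ be a solution to the limit model such that $\varrho_\infty(0)$ is not a fold state. Suppose that $\varrho_n(t_n)\to\varrho_\infty(0)$ for some times $t_n\to0$, for instance $t_n=0$. Then
\[
\sup_{t\in[t_n,T]}\Big(W_1\big(\varrho_n(t),\varrho_\infty(t)\big)+|\si_n(t)-\si_\infty(t)|+|m_n(t)-m_\infty(t)|\Big)\longrightarrow0.
\]
\end{theorem}

\begin{proof}
\step{Continuation argument}
Let $\bar t$ be the supremum of all $t\in(0,T]$ with $\sup_{[t_n,t]}d_n\to0$, and let $\bar t=0$ if there is no such $t$. A diagonal argument yields $a_n\to\bar t$ with $\sup_{[t_n,a_n]}d_n\to0$. For small $\theta,\eta>0$, which are specified below, set $\bar T=\min\{\bar t+\theta,T\}$. Let $b_n$ be the largest time in $[a_n,\bar T]$ such that $d_n\le\eta$ on $[a_n,b_n]$.

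We show that the intervals $[a_n,b_n]$ are regular. Proposition~\ref{P:flow} then gives $\sup_{[a_n,b_n]}d_n\to0$, so that $b_n=\bar T$ for large $n$. This implies first $\bar t=T$ and then the theorem.

Let $t_n'\in[a_n,b_n]$ and assume that $\varrho_n(t_n')$ converges along a subsequence. If $(t_n'-a_n)/\tau$ is bounded along a further subsequence, the limit is $\varrho_\infty(\bar t)\in\calS$. This follows from Lemma~\ref{L:fast}, since states in $\calS$ are stationary for \eqref{E:fast}. Otherwise, Lemma~\ref{L:fast} shows that the limit is the value $\hat\varrho(0)$ of an ancient solution, and that each $\hat\varrho(s)$ is a limit of $\varrho_n$ along times in $[a_n,b_n]$. We have to prove $\hat\varrho(0)\in\calS$. Up to symmetry there are three cases.

\step{Case 1, $\si_*<\si_\infty(\bar t)<\si^*$}
For small $\theta$ and $\eta$, the multiplier $\si_n$ stays in a compact subinterval of $(\si_*,\si^*)$ during $[a_n,b_n]$. Lemma~\ref{L:evac}(b) gives $\hat\varrho(s;J)=0$ for all $s$, and Lemma~\ref{L:Liou} applies.

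\step{Case 2, $\si_\infty(\bar t)\ge\si^*$ and $m_\infty(\bar t)=1$}
Set $k=\si^*/2$ and choose $\theta,\eta$ such that $\si_n\ge k$ on $[a_n,b_n]$. Fix $y$ with $X_0(k)<y<X_0(k/2)$. The measures $\varrho_n(a_n)$ converge to a point mass in $[x^{**},\infty)$. Since $k/2>\si_\#$, the mirror version of Lemma~\ref{L:Kramers} applies with the level $k/2$ and shows that $\hat\varrho(s)$ has no mass in $(-\infty,y)$. The drift is at least $c$ on $[y,x_+]$. A trajectory that visits this interval would therefore lie to the left of $y$ at an earlier time. So all trajectories exceed $x_+$, and Lemma~\ref{L:Liou} applies.

\step{Case 3, $\si_\infty(\bar t)=\si^*$ and $m_\infty(\bar t)<1$}
Admissibility implies $h_\#=0$. Set $M_*=(1-m_\infty(\bar t))/2$, choose $r$ and $k$ as in \eqref{E:k}, and fix $k_1\in(k,\si^*)$. Let $\underline t\ge0$ be minimal such that $\si_\infty\ge k_1$ on $[\underline t,\bar t]$. On this interval $m_\infty$ is nondecreasing and hence smaller than $1$.

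We claim that $\si_\infty(\underline t)<\si^*$. If $\underline t>0$, this value equals $k_1$. If $\underline t=0$, the claim holds because $m_\infty(0)<1$ and $\varrho_\infty(0)$ is not a fold state. In particular $\underline t<\bar t$, and we find times $\underline t<T_0<T_1<T_2<\bar t$ and a number $k_2<\si^*$ with $\si_\infty<k_2$ on $[T_0,T_1]$.

For small $\theta$ we have $\si_\infty>k$ and $m_\infty<1-M_*$ on $[T_0,\bar T]$, and thus also $\ell<x^{**}$. Recall that $d_n\to0$ uniformly on $[T_0,a_n]$. For small $\eta$ and large $n$ it follows that
\[
\si_n\le k_2\quad\text{on }[T_0,T_1],\qquad\qquad\si_n\ge k\ \text{ and }\ m_n\le1-M_*\quad\text{on }[T_0,b_n].
\]
By Lemma~\ref{L:fold}, every $\hat\varrho(s)$ satisfies (P1)--(P3), and Proposition~\ref{P:Liou} gives $\hat\varrho(0)\in\calS$.
\end{proof}

In the following two situations the initial layer prepares the data.

\begin{theorem}[convergence for arbitrary initial data]\label{T:general}
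Let Assumptions \ref{A:H}--\ref{A:data} hold.
\begin{enumerate}
\item[(i)] If $h_\#>0$, then a subsequence of $(\varrho_n,\si_n,m_n)$ converges to a solution of the limit model, uniformly on compact subsets of $(0,T]$. If $h_\#\ge\hth$, the whole sequence converges.
\item[(ii)] If $\ell(0)\notin[x_{**},x^{**}]$, then for any $h_\#\in[0,\infty]$ the whole sequence converges in the same sense to the solution with $\varrho_\infty(0)=\delta_{\ell(0)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we find times $t_n\to0$ to which Theorem~\ref{T:main} applies.

\step{Proof of (i)}
We use a pointwise form of the mass-dissipation estimates in \cite[\S3.1]{HNV14}. Lemma~\ref{L:basic} provides $t_n\in[\nu/2,\nu]$ with $\calD_n(t_n)\le C\tau/\nu$. Consequently,
\[
\nu^{-4}e^{h/\nu^2}\calD_n(t_n)\to0\qquad\text{for all }h<h_\#.
\]
Along a subsequence, $\varrho_n(t_n)\to\hat\varrho$ and $\si_n(t_n)\to\hat\si$. Expanding the square in $\calD_n$ and integrating by parts gives $\int(H'-\si_n)^2\varrho_n\le\calD_n+C\nu^2$. So $\hat\varrho$ is concentrated on the finite set $\{H'=\hat\si\}$.

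With $\gamma=\exp(-H_{\si_n}/\nu^2)$ and $u=(\varrho_n/\gamma)^{1/2}$ we have $\calD_n=4\nu^4\int(\partial_xu)^2\gamma$. The Cauchy-Schwarz inequality and Lemma~\ref{L:basic} yield for all $x,y$
\[
\varrho_n(t_n,x)\le\frac C{\nu^2}\,\frac{\gamma(x)}{\gamma(y)}+\frac{\calD_n(t_n)}{2\nu^4}\,\Big|\int_x^y\frac{\gamma(x)}{\gamma(x')}\dd x'\Big|.
\]
Suppose that for a point $x_0$ there is a $y$ with $H_{\hat\si}(y)<H_{\hat\si}(x_0)$ such that $H_{\hat\si}<H_{\hat\si}(x_0)+h_\#$ between $x_0$ and $y$. Then the right hand side tends to zero uniformly for $x$ near $x_0$, and $\hat\varrho$ has no atom at $x_0$. This argument applies
\begin{itemize}
\item to $X_0(\hat\si)$ if $\si_*\le\hat\si\le\si^*$,
\item to $X_-(\hat\si)$ if $\si^\#<\hat\si\le\si^*$, and
\item to $X_+(\hat\si)$ if $\si_*\le\hat\si<\si_\#$.
\end{itemize}
Hence $\hat\varrho$ is an admissible state and not a fold state. For $h_\#\ge\hth$ there is only one admissible state with mean $\ell(0)$, so the limit does not depend on the subsequence.

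\step{Proof of (ii)}
By \eqref{E:mom}, the variance $V_n=\int(x-\ell)^2\varrho_n$ satisfies
\begin{equation}\label{E:var}
\tau\dot V_n=2\nu^2-2\int(x-\ell)\big(H'(x)-H'(\ell)\big)\varrho_n.
\end{equation}
Choose $T_0>0$ such that $\ell\notin[x_{**},x^{**}]$ on $[0,T_0]$. For these times the difference quotient of $H'$ between $\ell$ and any $x$ is at least $c$. Therefore
\begin{equation}\label{E:var2}
V_n(t)\le Ce^{-ct/\tau}+C\nu^2\qquad\text{for }0\le t\le T_0,
\end{equation}
and we can take $t_n=\sqrt\tau$.
\end{proof}

\subsection{Optimality of the assumptions}

If $\tau\ln(1/\nu)$ stays away from zero, the peak survives inside the spinodal interval. This confirms a prediction of the formal analysis in \cite{HNV12}.

\begin{theorem}[failure of the limit model]\label{T:sharp}
Let Assumptions \ref{A:H} and \ref{A:data} hold, and let $\tau\to0$ with $\tau\ln(1/\nu)\ge a>0$. Suppose that $\ell(0)<x_{**}$ and that $\ell$ reaches $x^*$ for the first time at $T_1<T$, with $\dot\ell(T_1)>0$. Then there is $\theta>0$ such that
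\[
\varrho_n(t)\to\delta_{\ell(t)}\qquad\text{for all }0<t\le T_1+\theta.
\]
In particular, the limit does not belong to $\calS$ at times slightly larger than $T_1$.
\end{theorem}

\begin{proof}
Formulas \eqref{E:var} and \eqref{E:var2} do not rely on Assumption~\ref{A:par}. Since $\nu\le e^{-a/\tau}$, there is $\beta>0$ with $V_n(T_0)+\nu^2\le Ce^{-3\beta/\tau}$. Set $L=\max(-H'')$, choose $\theta>0$ smaller than $\beta/(3L)$, $T_1-T_0$, and $T-T_1$, and set $T_2=T_1-\theta$. Fix $k\in(0,\si^*)$ with $H'(\ell)<k$ on $[T_0,T_2]$, and fix $y\in(X_-(k),x^*)$.

Let $t\in[T_0,T_2]$ be such that $\si_n\le k$ on $[T_0,t]$. The mirror version of Lemma~\ref{L:path} for $[y,x^*]$ and Chebyshev's inequality give
\[
\varrho_n\big(t;[x^*,\infty)\big)\le\varrho_n\big(T_0;(y,\infty)\big)+C\tau^{-1}e^{-c/\nu^2}\le C\tau^{-1}e^{-3\beta/\tau}.
\]
For $\ell\le x^*$ the integrand in \eqref{E:var} is nonnegative outside $[x^*,x^{**}]$. Integrating in time we obtain
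\[
V_n(t)\le C\tau^{-2}e^{-3\beta/\tau}\le Ce^{-2\beta/\tau}.
\]
Since $|\si_n-H'(\ell)|\le C\sqrt{V_n}+C\tau$, the multiplier cannot reach $k$ during $[T_0,T_2]$ if $n$ is large. The bound on $V_n$ thus holds on this whole interval. Finally, \eqref{E:var} implies $\tau\dot V_n\le2\nu^2+2LV_n$, and hence $V_n\le Ce^{(4L\theta-2\beta)/\tau}\to0$ on $[T_2,T_1+\theta]$.
\end{proof}

For such controls, Theorems \ref{T:general}(ii) and \ref{T:sharp} together show that the condition $\tau\ln(1/\nu)\to0$ is necessary and sufficient for the validity of the limit model.

\begin{remark}[initial data at a fold]\label{R:fold}
If $h_\#=0$, the conclusion of Theorem~\ref{T:main} can fail when $\varrho_\infty(0)$ is a fold state.
\end{remark}

\begin{proof}
Let $\ell\equiv x^*$, so that $\varrho_\infty\equiv\delta_{x^*}$ solves the limit model. The measures $\pi_u=\frac23\delta_{x^*-u}+\frac13\delta_{x^*+2u}$ have mean $x^*$, and they solve \eqref{E:fast} if
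\[
3\dot u=H'(x^*-u)-H'(x^*+2u)=\tfrac32|H'''(x^*)|\,u^2+o(u^2).
\]
The right hand side is positive on some interval $(0,u_0]$. Each solution that starts at $u_1\in(0,u_0)$ therefore reaches $u_0$ in finite time. By Lemma~\ref{L:fast}, the solutions $\varrho_n$ with initial datum $\pi_{u_1}$ converge to $\pi_{u_0}$ along times of order $\tau$. Letting $u_1\to0$ slowly as $n\to\infty$, we obtain data $\varrho_n(0)\to\delta_{x^*}$ for which $\sup_td_n(t)$ does not tend to zero.
\end{proof}

\end{document}
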